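# Loss of Regularity without Vacuum for Steady Compressible Viscous Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Is a steady viscous compressible flow regular when the force is smooth and the density stays away from zero? We show that it need not be. In any smooth bounded domain of dimension two or three, and for any $\alpha>0$, there are polynomial forces for which every weak solution is free of vacuum and none has a $C^\alpha$ density. There are also polynomial forces tending to zero in $C^\infty$ for which no solution is smooth. These statements hold for pressure laws growing like $\rho^\gamma$ with $\gamma>3$, and for all smooth laws with $p'>0$ within any prescribed bounds on the density.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected open set with smooth boundary. Given viscosities with $\mu>0$ and $\mu+\lambda\ge0$, put
$$L=-\mu\Delta-(\mu+\lambda)\nabla\operatorname{div},\qquad \nu=2\mu+\lambda .$$
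The pressure law $p\in C^1([0,\infty))\cap C^\infty((0,\infty))$ is assumed to satisfy
$$p'>0\ \text{ on }(0,\infty),\qquad \lim_{z\to\infty}z^{-\gamma}p(z)\in(0,\infty)\ \text{ for some }\gamma>3. \tag{1.1}$$
Other laws are treated in Remark 1.1. With the mean density normalized to $1$, the steady barotropic Navier–Stokes system is the following.

**Problem 1.1.** Given $f\in L^\infty(\Omega;\mathbb R^d)$, find $\rho\ge0$ and $u$ such that
$$\operatorname{div}(\rho u)=0,\qquad \operatorname{div}(\rho u\otimes u)+Lu+\nabla p(\rho)=\rho f\qquad\text{in }\Omega,$$
$$u=0\ \text{ on }\partial\Omega,\qquad \int_\Omega\rho=|\Omega| .$$

A **weak solution** is a pair $(\rho,u)\in L^{2\gamma}\times H^1_0$ with this mass which solves the equations in distributions. Weak solutions exist for every $f$, by Lions [Li, Chapter 6]; see also [NS] and [Ła, Section 1.1]. We call a solution **strong** if $\rho\in W^{1,2}_{\rm loc}$, which is less than is usually required. For non-integer $\alpha>0$, $C^\alpha$ stands for $C^{\lfloor\alpha\rfloor,\alpha-\lfloor\alpha\rfloor}$.

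For an incompressible fluid, every smooth force has a smooth steady solution. For compressible fluids, strong solutions are known for small forces [V, BdV] and at small Mach number [CJ, DJJY]. For instance:

**Theorem 1.1** (Beirão da Veiga [BdV]). *For $j\ge0$ and $d<q<\infty$ there is $\delta_{j,q}>0$ such that, if $\|f\|_{W^{j,q}}<\delta_{j,q}$, then Problem 1.1 has a solution with $\rho>0$, $\rho\in W^{j+1,q}$ and $u\in W^{j+2,q}$.*

Large potential forces can rule out solutions with positive density [BdV, Section 5]. Lions gave an example, with a smooth force per unit volume, in which vacuum is present and the density is discontinuous. He also proved that bounded densities without vacuum are Hölder continuous. In the form recorded in [Ła], his theorem gives $\rho\in C^\sigma_{\rm loc}$ for
$$\sigma<\frac{\inf\rho\,p'(\rho)}{\nu\,\|\nabla u\|_{\infty}} . \tag{1.2}$$
Łasica [Ła] obtained such solutions, for planar flows with slip, by using pressure laws that exclude vacuum.

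In the counterexamples just mentioned, the obstruction is vacuum. This leaves two questions open.

**Question 1.1.** If $f$ is smooth and vacuum does not occur, is there a strong solution? Is there at least a Hölder exponent for $\rho$ that does not depend on $f$?

**Question 1.2.** Are there $k$ and $\delta>0$ such that every smooth $f$ with $\|f\|_{C^k}<\delta$ has a smooth solution?

**Main Result.** The answers are negative in every domain.

**Theorem 1.2.** *Let $0<\beta<\alpha<1$ and $\varepsilon>0$. There is a nonempty open set of forces $f\in C(\overline\Omega;\mathbb R^d)$, with $\|f\|_{L^d}<\varepsilon$, for which every weak solution satisfies*
$$|\rho-1|<\varepsilon,\qquad \rho\in C^\beta(\overline\Omega),\qquad u\in C^{1,\beta}(\overline\Omega),$$
*but*
$$\rho\notin C^\alpha_{\rm loc}(\Omega),\qquad \rho\notin W^{1,\frac1{1-\alpha}}_{\rm loc}(\Omega).$$
*This set contains polynomial forces. For $\alpha\le\frac12$, none of its forces has a strong solution.*

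**Theorem 1.3.** *There are polynomial forces $f_j$, $j\ge j_0$, with $\|f_j\|_{C^k(\overline\Omega)}\to0$ for every $k$, such that no weak solution with force $f_j$ has $\rho\in C^{j+1}(\Omega)$.*

Thus Theorem 1.1 with $j=0$ fails at $q=d$, and no single smallness condition works for all $j$.

**Remark 1.1.** Let $p$ be any smooth function on $(0,\infty)$ with $p'>0$, for example $\rho^\gamma$ with $\gamma\ge1$ or a law singular at vacuum. Let $R>1$, and change $p$ outside $[1/R,R]$ so that it is smooth on $[0,\infty)$ and satisfies (1.1). The solutions in both theorems have $\rho$ as close to $1$ as we wish, so they solve the original problem. Hence, for the original law, solutions without vacuum exist, and both theorems hold for all weak solutions with $1/R\le\rho\le R$. For such laws we make no claim about solutions outside these bounds.

The singularities form at a hyperbolic stagnation point. For a damped transport equation with a *prescribed* velocity, cusps at such points are well known, especially in viscoelasticity; see [R] and the computations in [TS]. Here the velocity and the source term depend on the density, and the cusp has to be found in every weak solution.

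We use the effective viscous flux and renormalization as in [Li, DL], a Campanato iteration, and Kružkov's doubling of variables [K]. We also determine Taylor coefficients at a distinguished point order by order, in order to obtain a condition that the data can violate. Hu [H] used that technique for geodesics of Kähler potentials.

In Section 2 we study all weak solutions whose force is close to that of a model flow. Subsection 2.1 gives Hölder estimates, with one boundary estimate postponed to Appendix A. Subsection 2.2 treats higher derivatives. Subsection 2.3 derives a necessary condition for regularity, Theorem 2.1. In Section 3 we construct forces that violate it.

## 2. Solutions near a Model Flow

**Notation.** We assume $p(1)=0$ and $0\in\Omega$. We write $x=(x_1,x')$, $\ell(x)=\operatorname{dist}(x,\partial\Omega)$, and $\|\cdot\|_q$ for the $L^q(\Omega)$ norm. Put
$$P=p(\rho),\qquad F=P-\nu\operatorname{div}u,\qquad \kappa=\frac{p'(1)}\nu,\qquad Ax=\Big(-x_1,\frac{x'}{d-1}\Big).$$

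A divergence-free field $v\in C_c^\infty(\Omega;\mathbb R^d)$ is a **model flow with rates** $(a,b)$, where $0<a\le b$, if:

- **(M1)** $v=aAx$ near $0$;
- **(M2)** $\xi\cdot(\nabla v)\xi\ge-b|\xi|^2$ everywhere, for all $\xi\in\mathbb R^d$;
- **(M3)** $\|\nabla v\|_2\le\varepsilon_0$, and $\|\varphi\,\Delta v\|_2\le\varepsilon_0\|\nabla\varphi\|_2$ for all $\varphi\in H^1_0$.

The constant $\varepsilon_0\in(0,1]$ depends only on $\Omega,\mu,\lambda,p$. It is fixed in Lemmas 2.1 and 3.2. The pair $(1,v)$ solves Problem 1.1 with force
$$f_v=v\cdot\nabla v-\mu\Delta v .$$

In this section $v$ is a model flow and $(\rho,u)$ is any weak solution with force $f=f_v+g$. Constants and smallness conditions may depend on $v$ and on the exponents involved, but not on $g$ or the solution. The difference $w=u-v$ satisfies
$$Lw+\nabla P=h,\qquad \Delta F=\operatorname{div}h, \tag{2.1}$$
where
$$h=-\rho u\cdot\nabla w-\rho w\cdot\nabla v-\mu(\rho-1)\Delta v+\rho g .$$

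Extend $\rho$ and $u$ by zero. Since $\rho\in L^2$ and $u\in H^1_0$, the continuity equation holds in $\mathbb R^d$ and can be renormalized [DL, NS]. Precisely, let $\psi$ be continuous and constant near $0$ and near $\infty$, and let $\Psi(z)=z\int_{z_0}^z\psi(t)t^{-2}dt$ with $z_0>0$. Then
$$\operatorname{div}(\Psi(\rho)u)+\psi(\rho)\operatorname{div}u=0\quad\text{in }\mathbb R^d. \tag{2.2}$$
By truncation and dominated convergence,
$$\int_\Omega\psi(\rho)\operatorname{div}u=0\quad\text{for continuous monotone $\psi$ with }\psi(\rho)\in L^2. \tag{2.3}$$

### 2.1. Lower Order Estimates

In this subsection $\delta=\|g\|_\infty\le1$.

**Lemma 2.1.** *If $\varepsilon_0$ is small, then $\|\nabla w\|_2+\|P\|_2\le C\delta$.*

*Proof.* The constants in this proof do not depend on $v$. We first show that the mean $m$ of $P$ satisfies $|m|\le C\|P-m\|_1$. By (1.1),
$$c\min(|P|,1)\le|\rho-1|\le C|P| .$$
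Suppose $m\neq0$ and $\|P-m\|_1\le\eta|m|$ with $\eta$ small. Then $P/m\ge\frac12$ outside a set of measure $2\eta$. So the part of $\int(\rho-1)$ with the sign of $m$ has size at least $c\min(|m|,1)$.

The part with the opposite sign lives on a set of measure at most $\eta$, on which $|P|\le|P-m|$. Its size is at most $C\eta|m|$, and also at most $\eta$ if $m>0$. Since $m\ge p(0)$, its size is at most $C\eta\min(|m|,1)$. This contradicts $\int(\rho-1)=0$. With Nečas' inequality we conclude that
$$\|P\|_2\le C\|\nabla P\|_{H^{-1}}. \tag{2.4}$$

Put $Z=1+\|\rho\|_6$. By (M3), $\|\rho f\|_{H^{-1}}\le CZ$. Test the momentum equation with $u$. The convective term vanishes because $\rho u\in L^3$ and $|u|^2\in W_0^{1,3/2}$, and the pressure term vanishes by (2.3). Hence $\|\nabla u\|_2\le CZ$, and (2.4) gives $\|P\|_2\le CZ^3$. Since $Z\le C(1+\|P\|_2^{1/\gamma})$ and $\gamma>3$, we get $Z+\|\nabla u\|_2\le C$.

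Let $X=\|\nabla w\|_2$ and $Y=\|P\|_2$. Testing (2.1) with $w$ in the same way, and then using (2.4), gives
$$X\le C(\varepsilon_0X+\varepsilon_0Y+\delta),\qquad Y\le C(X+\varepsilon_0Y+\delta).$$
The lemma follows for small $\varepsilon_0$. ∎

**Proposition 2.1.** *Let $0<\beta<1$ and $\beta b<\kappa$. If $\delta$ is small, then*
$$\|P\|_{C^\beta(\overline\Omega)}+\|w\|_{C^{1,\beta}(\overline\Omega)}\le C\delta .$$

*Proof.* Theorem A.1 and Lemma 2.1 give, for each $z\in\partial\Omega$, a number $c(z)$ with
$$|c(z)|\le C\delta,\qquad \frac1{|\Omega\cap B_r(z)|}\int_{\Omega\cap B_r(z)}|F-c(z)|\le C\delta r^\beta\quad(r>0). \tag{2.5}$$

*Step 1: the flux.* Suppose that $\|\nabla w\|_q+\|P\|_q\le C\delta$ for some $q\ge2$. Then $\|h\|_m\le C\delta$, where $\frac1m=\frac1q+\frac16+\frac1{2\gamma}$. Take any finite $\tilde q\ge q$ with
$$\frac1{\tilde q}\ge\frac1q-\Big(\frac16-\frac1{2\gamma}\Big),$$
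so that $W^{1,m}\subset L^{\tilde q}$. Let $F_1\in W_0^{1,m}$ solve $\Delta F_1=\operatorname{div}h$. Then $\|F_1\|_{\tilde q}\le C\delta$, and $H=F-F_1$ is harmonic.

The mean value property on $B_{\ell(x)}(x)$ and (2.5) give $|H|\le C\delta+\mathcal MF_1$, where $\mathcal M$ is the maximal operator. So $\|F\|_{\tilde q}\le C\delta$. Taking $\psi(\rho)=\operatorname{sgn}(P)\min(|P|,k)^{\tilde q-1}$ in (2.3) and letting $k\to\infty$ gives
$$\|P\|_{\tilde q}\le\|F\|_{\tilde q}. \tag{2.6}$$
The $L^{\tilde q}$ estimate for $L$ now gives $\|\nabla w\|_{\tilde q}\le C\delta$.

Starting from $q=2$ and iterating, we reach every finite exponent. Hence $\|h\|_q\le C_q\delta$ for all $q<\infty$. In particular $\|F_1\|_{C^\beta}\le C\delta$. As $F_1$ vanishes on $\partial\Omega$, (2.5) also holds for $H$. Therefore $|H|\le C\delta$ and $|\nabla H|\le C\delta\ell^{\beta-1}$. Together with (2.6), this gives
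$$\|F\|_{C^\beta(\overline\Omega)}+\|P\|_\infty\le C\delta .$$

Thus $\rho$ is close to $1$. Define $K$ by $K(p(z))=zp'(z)$. The renormalized continuity equation becomes
$$u\cdot\nabla P+N(P,F)=0,\qquad N(P,F)=\nu^{-1}K(P)(P-F), \tag{2.7}$$
and $\partial_PN=\kappa+O(\delta)$ on the range of values concerned.

*Step 2: a comparison principle.* There are $C_1$ and $\kappa_1=\kappa-C\delta$ such that, whenever $P(x)\ge P(y)$,
$$N(P,F)(x)-N(P,F)(y)\ge\kappa_1\big(P(x)-P(y)\big)-C_1\delta|x-y|^\beta .$$
Let $\Lambda$ and $\omega$ be positive increasing $C^1$ functions on $(0,\operatorname{diam}\Omega+1]$ with
$$(u(x)-u(y))\cdot(x-y)\ge-|x-y|\Lambda(|x-y|),\qquad \Lambda\omega'+C_1\delta r^\beta\le\kappa_1\omega. \tag{2.8}$$
We claim that $\omega$ is a modulus of continuity for $P$.

On $\Omega\times\Omega$ put $\mathbf u=(u(x),u(y))$ and $\Theta=P(x)-P(y)-\omega(|x-y|+\eta)$, with $0<\eta<1$. By (2.7) and (2.8), $\mathbf u\cdot\nabla\Theta$ is a bounded function, and it is at most $-\kappa_1\Theta$ where $\Theta>0$. The chain rule of [DL] gives
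$$\operatorname{div}(\Theta_+^2\mathbf u)\le(\operatorname{div}\mathbf u-2\kappa_1)\Theta_+^2 .$$
The left side has integral zero, because $u\in H_0^1$ and $\Theta$ is bounded. Since $\operatorname{div}\mathbf u=O(\delta)$, we get $\Theta\le0$ almost everywhere. Letting $\eta\to0$ proves the claim.

*Step 3: the moduli.* Write $w=w_1+w_2$, where $Lw_1=-\nabla P$, $Lw_2=h$, and both vanish on $\partial\Omega$. Then $\|w_2\|_{C^{1,\beta}}\le C\delta$. Also $w_1(x)=\int\Gamma(x,y)P(y)\,dy$, where $\Gamma$ is the divergence in $y$ of the Green matrix of $L$. It satisfies $\int\Gamma\,dy=0$ and the standard bounds (see [DM])
$$|\Gamma|\le C|x-y|^{1-d},\qquad|\nabla_x\Gamma|\le C|x-y|^{-d}.$$
Let $P$ have oscillation at most $\omega(t)$ at distance $t$, and let $r=|x-\tilde x|$. Replacing $P(y)$ by $P(y)-P(x)$ in the integral gives
$$|w_1(x)-w_1(\tilde x)|\le Cr\Big(\|P\|_\infty+\int_r^{\operatorname{diam}\Omega}\omega(t)\frac{dt}t\Big). \tag{2.9}$$

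First use (2.9) with $\omega=C\delta$. By (M2) we may then take $\Lambda(r)=(b+C\delta\log(R/r))r$, for any large $R$. For $\omega(r)=M\delta\log^{-2}(R/r)$ we have
$$\Lambda\omega'=2\omega\Big(\frac b{\log(R/r)}+C\delta\Big).$$
So (2.8) holds if $R$ is large, $M$ is large in terms of $R$, and $\delta$ is small.

With this modulus, (2.9) gives $\|\nabla w\|_\infty\le C\delta$. We may now take $\Lambda(r)=(b+C\delta)r$. Since $\beta b<\kappa$, (2.8) holds with $\omega(r)=M\delta r^\beta$ for large $M$. Hence $\|P\|_{C^\beta}\le C\delta$, and the Schauder estimate for $w_1$ finishes the proof. ∎

Since $u\in C^1$ and $P,F$ are continuous, (2.7) holds as an ordinary differential equation along every trajectory of $u$. The flow $\phi_t$ of $u$ preserves $\Omega$ and the measure $\rho\,dx$.

### 2.2. Higher Derivatives

**Proposition 2.2.** *Let $j\ge0$ be an integer with $jb<\kappa$, and let $\delta=\|g\|_{C^j(\overline\Omega)}$ be small. If $j\ge1$, assume that $\rho\in C^\alpha_{\rm loc}(\Omega)$ for some $\alpha\in(j,j+1)$. Then, for every ball $B\Subset\Omega$ and every $q<\infty$,*
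$$\|F\|_{W^{j+1,q}(B)}+\|w\|_{W^{j+1,q}(B)}\le C_{B,q}\,\delta .$$

The constant does not involve any $C^\alpha$ norm of $\rho$.

*Proof.* Fix $D\in C^\infty(\overline\Omega)$ which is positive in $\Omega$, equal to $\ell$ near $\partial\Omega$, and constant near $\operatorname{supp}v$. By Proposition 2.1, $|u\cdot\nabla D|\le C\delta D$.

Write $\varphi=O_k(\delta)$ if $\|D^i\nabla^i\varphi\|_q\le C_q\delta$ for all $i\le k$ and all $q<\infty$. By Hölder's inequality, $O_k(1)\,O_k(\delta)=O_k(\delta)$. We prove by induction that
$$P=O_k(\delta),\qquad\nabla w=O_k(\delta)\qquad(0\le k\le j). \tag{2.10}$$
The case $k=0$ is known. If (2.10) holds for $k$, then $h=O_k(\delta)$. Apply the interior estimate for $\Delta F=\operatorname{div}h$ on the balls of a Whitney covering and sum. This gives
$$F=O_{k+1}(\delta). \tag{2.11}$$

Suppose $k<j$. Interior Schauder theory gives $u\in C^{\alpha+1}_{\rm loc}$. So $Z=\nabla^{k+1}P$ and $\nabla^{k+1}F$ are continuous. Differentiating (2.7) $k+1$ times gives
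$$u\cdot\nabla Z+(\nabla u)*Z+\partial_PN\,Z=S$$
in distributions, and hence along trajectories. Here $(\nabla u)*Z$ is the sum of the actions of $\nabla u$ on the $k+1$ indices of $Z$. The function $S$ is a sum of terms of two kinds:

- products $\nabla^iu\;\nabla^{k+2-i}P$ with $2\le i\le k+1$;
- products of derivatives of $P$ and $F$ of total order $k+1$, with bounded coefficients, in which $P$ carries at most $k$ derivatives in each factor.

By (2.10) and (2.11), $\sigma=D^{k+1}|S|$ satisfies $\|\sigma\|_q\le C_q\delta$. By (M2), $z=D^{k+1}|Z|$ satisfies, along trajectories,
$$\frac{dz}{dt}\le-cz+\sigma,\qquad c=\kappa-jb-C\delta>0 .$$
By Poincaré recurrence, for almost every $x$ there are $t_n\to\infty$ with $\phi_{-t_n}(x)\to x$. Then $z(\phi_{-t_n}(x))$ is bounded, and so
$$z(x)\le\int_0^\infty e^{-ct}\sigma(\phi_{-t}(x))\,dt .$$
Since $\rho\,dx$ is invariant and $\rho$ is close to $1$, Minkowski's inequality gives $\|z\|_q\le C_q\delta$. Thus $P=O_{k+1}(\delta)$. The interior estimate for $Lw=h-\nabla P$ on Whitney balls then gives $\nabla w=O_{k+1}(\delta)$.

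The proposition is (2.10) and (2.11) with $k=j$. ∎

### 2.3. Jets at the Stagnation Point

From now on we assume
$$s=\frac\kappa a\notin\mathbb Z,\qquad j=\lfloor s\rfloor,\qquad jb<\kappa,\qquad s<\alpha<j+1. \tag{2.12}$$
We fix $\beta\in(0,1)$ with $\beta b<\kappa$; in particular $\beta<\alpha$. A solution is called **$\alpha$-regular** if $\rho\in C^\alpha_{\rm loc}(\Omega)$, or if $j=0$ and $\rho\in W^{1,1/(1-\alpha)}_{\rm loc}(\Omega)$.

**Theorem 2.1.** *Assume (2.12). There is $y_0>0$ with the following property. If $\delta=\|g\|_{C^j(\overline\Omega)}$ is small and $(\rho,u)$ is $\alpha$-regular, then there is a polynomial $T$ of degree at most $j$, with coefficients bounded by $C\delta$, such that*
$$|P(ye_1)-T(y)|\le C\delta\,(y^\alpha+\delta^\beta)\qquad(0\le y\le y_0). \tag{2.13}$$

*Proof.* Choose $y_0$ so that $v=aAx$ on $B=B_{4y_0}(0)\Subset\Omega$. Choose $a'<a$ with $\alpha a'>\kappa$, and put $a_+=a/(d-1)$. Propositions 2.1 and 2.2 give
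$$\|w\|_{C^1(B)}+\|w\|_{C^\alpha(B)}+\|F\|_{C^\alpha(B)}\le C\delta .$$

We construct trajectories by the Lyapunov–Perron method. Let $|y|\le y_0$, let $\eta\in\mathbb R^{d-1}$ satisfy $|\eta|\le y_0$, and let $0<\tau\le\infty$. For $0\le t\le\tau$ consider
$$\xi_1(t)=e^{-at}y+\int_0^te^{-a(t-r)}w_1(\xi(r))\,dr,$$
$$\xi'(t)=e^{-a_+(\tau-t)}\eta-\int_t^\tau e^{-a_+(r-t)}w'(\xi(r))\,dr .$$
Here $w=(w_1,w')$ is written in components, and the term with $\eta$ is absent if $\tau=\infty$.

For small $\delta$, the right side maps curves in $\overline B_{3y_0}(0)$ to such curves. It has Lipschitz constant at most $\frac12$, both for $\sup|\xi|$ and for $\sup e^{a't}|\xi|$, uniformly in $\tau$. Its fixed point $\xi^y$ is a trajectory of $u$. For fixed $\eta$ and $\tau$,
$$|\xi^y(t)-\xi^{\tilde y}(t)|\le2|y-\tilde y|e^{-a't},\qquad|\xi^y(0)-ye_1|\le C\delta+y_0e^{-a_+\tau}. \tag{2.14}$$

*Case $j=0$.* A continuous $W^{1,q}$ function is $C^{1-1/q}$ on almost every line parallel to $e_1$. So, under either hypothesis, we can choose $\eta$ such that $P$ is $C^\alpha$ on $B\cap\{x'=\eta\}$. Take $\tau<\infty$ and put $R(t)=P(\xi^y(t))-P(\xi^0(t))$. By (2.7) and (2.14),
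$$\dot R+(\kappa+O(\delta))R=O(\delta y^\alpha e^{-\alpha a't}).$$
Both trajectories end on $\{x'=\eta\}$. Hence $|R(\tau)|\le C_Pe^{-\alpha a'\tau}$, where $C_P$ depends on the solution but not on $\tau$. Integrating backwards from $\tau$ gives
$$|R(0)|\le C_Pe^{(\kappa+C\delta-\alpha a')\tau}+C\delta y^\alpha .$$
Let $\tau\to\infty$. By (2.14) and $\|P\|_{C^\beta}\le C\delta$, we obtain (2.13) with $T=P(0)$.

*Case $j\ge1$.* The contraction $x\mapsto-(aA)^{-1}w(x)$ has a fixed point $x_*$. It satisfies $u(x_*)=0$ and $|x_*|\le C\delta$. Let $Q=Q_0+\dots+Q_j$ be the Taylor polynomial of $P$ at $x_*$, with $Q_k$ homogeneous of degree $k$ in $\zeta=x-x_*$. Put
$$E=u\cdot\nabla Q+N(Q,F).$$
Subtracting (2.7) and using $u(x_*)=0$, we see that $E=O(|\zeta|^\alpha)$ near $x_*$. So the $j$-jet of $E$ vanishes. For $1\le k\le j$, its part of degree $k$ reads
$$\Big(\big(\zeta\cdot\nabla u(x_*)\big)\cdot\nabla+\partial_PN(P,F)(x_*)\Big)Q_k=J_k .$$
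Here $J_k$ is determined by $Q_0,\dots,Q_{k-1}$ and the $k$-jets of $u$ and $F$. Each of its terms contains as a factor a Taylor coefficient of $F$ or a coefficient of one of $Q_1,\dots,Q_{k-1}$.

The operator on the left differs by $O(\delta)$ from $aA\zeta\cdot\nabla+\kappa$. The latter is diagonal on monomials, with eigenvalues at least $\kappa-ja>0$. By induction on $k$, all coefficients of $Q$ are $O(\delta)$. Hence $\|E\|_{C^\alpha(B)}\le C\delta$. As the $j$-jet of $E$ vanishes,
$$|E(x)|\le C\delta|x-x_*|^\alpha\quad\text{on }B .$$

Take $\tau=\infty$. The constant curve $x_*$ is one of our trajectories, so (2.14) gives $|\xi^y(t)-x_*|\le C(y+\delta)e^{-a't}$. The function $R(t)=(P-Q)(\xi^y(t))$ satisfies
$$\dot R+(\kappa+O(\delta))R=-E(\xi^y(t)),\qquad|R(t)|\le C_Pe^{-\alpha a't}.$$
Integrating backwards from infinity gives $|R(0)|\le C\delta(y+\delta)^\alpha$. As before, (2.13) follows, now with $T(y)=Q(ye_1)$. ∎

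## 3. Construction

We first construct the model flows. Then we find a solution of the linearized problem that is incompatible with (2.13).

**Lemma 3.1.**

1. *For any $0<a<b$ and $\varepsilon>0$ there is a model flow $v$ with rates $(a,b)$, with $\|f_v\|_d<\varepsilon$, and with $|\nabla v|\le b$ in operator norm.*
2. *There is a field $V$ such that $aV$ is a model flow with rates $(a,a)$ for all small $a>0$.*

*Proof.* (1) Let $\chi_0:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With $r=|x|$ and $n$ large, put $\chi(r)=\chi_0(n^{-1}\log\log\frac1r)$, extended by zero for $r\geq1$. Define
$$(V_n)_i=\frac1d\sum_k\partial_k\Big[\chi(r)\big((Ax)_ix_k-x_i(Ax)_k\big)\Big].$$
This field is divergence-free, by antisymmetry. Since $\operatorname{tr}A=0$,
$$V_n=\chi Ax+\frac{r\chi'}d\Big(Ax-\frac{x\cdot Ax}{r^2}\,x\Big).$$
It equals $Ax$ near $0$ and is supported in $r\le\exp(-e^n)$. For $k\ge1$ we have $|(r\partial_r)^k\chi|\le C_k/(n\log\frac1r)$. Hence
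$$|\nabla V_n-\chi A|\le\frac Cn,\qquad|\nabla^2V_n|\le\frac C{n\,r\log\frac1r}. \tag{3.1}$$
The function $(r\log\frac1r)^{-1}$ is in $L^d$ near $0$. By Hardy's inequality (in its logarithmic form if $d=2$), multiplication by it maps $H^1$ to $L^2$ near $0$. Since $A$ has norm $1$, the field $v=aV_n$ has the required properties for large $n$.

(2) Let $\chi_1$ be smooth, nonincreasing and compactly supported on $[0,\infty)$, equal to $1$ near $0$, with $|r\chi_1'|\le1$. Put
$$\varphi(x_1)=x_1\chi_1(|x_1|),\qquad Z(x')=\frac{\chi_1(|x'|)\,x'}{d-1},\qquad\zeta=\operatorname{div}Z,\qquad W=(-\varphi\zeta,\ \varphi'Z).$$
The field $W$ is compactly supported and divergence-free, and it equals $Ax$ near $0$. We have $|\varphi'|\le1$ and $|\zeta|\le1$, so
$$m:=1-\varphi'\zeta\ge\max(1-|\varphi'|,\,1-|\zeta|).$$
A nonnegative function $G$ on Euclidean space with bounded second derivatives satisfies $|\nabla G|^2\le CG$. Applying this to $1\pm\varphi'$ and $1\pm\zeta$ gives $|\varphi''Z-\varphi\nabla\zeta|\le C\sqrt m$. Therefore
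$$|\xi|^2+\xi\cdot\big((1-\theta)A+\theta\nabla W\big)\xi\ \ge\ \theta m\xi_1^2-C\theta\sqrt m\,|\xi_1||\xi'|+(1-C\theta)|\xi'|^2 .$$
Fix $\theta>0$ so small that the right side is nonnegative.

By (3.1) we can choose $n$ with $(1-\theta)|\nabla V_n|\le1$. Then choose $\epsilon>0$ so that $W(\cdot/\epsilon)$ is supported in a ball on which $V_n=Ax$. The field
$$V=(1-\theta)V_n+\theta\epsilon\,W(\cdot/\epsilon)$$
satisfies (M1) and (M2) with $a=b=1$. Condition (M3) holds for $aV$ when $a$ is small. ∎

The linearization of Problem 1.1 at $(1,v)$ is
$$\begin{gathered}Lw+\nabla P+v\cdot\nabla w+w\cdot\nabla v+\frac\mu{p'(1)}P\Delta v=g,\\ v\cdot\nabla P+p'(1)\operatorname{div}w=0,\qquad w|_{\partial\Omega}=0,\qquad\int_\Omega P=0 .\end{gathered} \tag{3.2}$$

**Lemma 3.2.** *If $\varepsilon_0$ is small, (3.2) has at most one solution $(P,w)\in C(\overline\Omega)\times C^1(\overline\Omega)$. Under (2.12), there is $g_*\in C^j(\overline\Omega)$ for which it has a solution with*
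$$P(ye_1)=c\,y^s\quad\text{for small }y>0,\qquad c>0 .$$

*Proof.* Let $g=0$. The second equation gives $\operatorname{div}(P^2v)=-2p'(1)P\operatorname{div}w$, so $\int P\operatorname{div}w=0$. Testing the first equation with $w$, and using (M3) and Nečas' inequality, we get
$$\|\nabla w\|_2\le C\varepsilon_0(\|\nabla w\|_2+\|P\|_2),\qquad\|P\|_2\le C(\|\nabla w\|_2+\varepsilon_0\|P\|_2),$$
with $C$ independent of $v$. This proves uniqueness.

Let $B$ be a ball about $0$ on which $v=aAx$. Choose a nonnegative $\Phi_1\in C_c^\infty(B\setminus\{0\})$ which is positive somewhere on the positive $x_1$-axis. Choose $\Phi_2\in C_c^\infty(\Omega\setminus\operatorname{supp}v)$ with the same integral, and put $\Phi=\Phi_1-\Phi_2$. With $\phi_t$ now the flow of $v$, define
$$P(x)=\kappa\int_0^\infty e^{-\kappa t}\,\Phi(\phi_{-t}(x))\,dt .$$
Then $v\cdot\nabla P+\kappa(P-\Phi)=0$ and $\int P=0$, and $P=\Phi$ outside $\operatorname{supp}v$.

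By (M2) and the variational equations, $|\nabla^k\phi_{-t}|\le C_ke^{kbt}$ for $k\ge1$ and $t\geq0$. By interpolation, $P\in C^{j+\theta}$ for any $\theta\in(0,1)$ with $(j+\theta)b<\kappa$.

For small $y>0$, the equation on the $x_1$-axis is $-ay\,\partial_yP+\kappa P=0$. So $P(ye_1)=cy^s$. The backward orbit of $ye_1$ stays in $\operatorname{supp}v$ and meets $\{\Phi_1>0\}$, so $c>0$.

Let $\psi\in C^{j+2+\theta}$ be the Newtonian potential with $\Delta\psi=(P-\Phi)/\nu$. It is smooth near $\partial\Omega$, and $\nabla\psi$ has zero total flux through $\partial\Omega$. Hence there is a divergence-free $z\in C^\infty(\overline\Omega;\mathbb R^d)$ equal to $\nabla\psi$ on $\partial\Omega$, for instance the Stokes solution with this boundary value.

Put $w=\nabla\psi-z$. The second line of (3.2) holds, and $Lw+\nabla P=\nabla\Phi-Lz$ is smooth. Define $g_*$ as the left side of the first line. Then $g_*\in C^j(\overline\Omega)$. ∎

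**Proposition 3.1.** *Assume (2.12). There is $t_0>0$ such that no force in*
$$\mathcal U=\{f_v+tg:\ 0<t<t_0,\ \|g-g_*\|_{C^j(\overline\Omega)}<t_0\}$$
*has an $\alpha$-regular weak solution.*

*Proof.* Otherwise there are $t_n\downarrow0$, $g_n\to g_*$ in $C^j(\overline\Omega)$, and $\alpha$-regular solutions $(\rho_n,v+w_n)$ with forces $f_v+t_ng_n$. By Proposition 2.1, a subsequence of $(p(\rho_n),w_n)/t_n$ converges in $C(\overline\Omega)\times C^1(\overline\Omega)$ to some $(P,w)$. Also $(\rho_n-1)/t_n\to P/p'(1)$ uniformly.

Divide (2.1), the continuity equation and the identity $\int(\rho_n-1)=0$ by $t_n$, and pass to the limit. Then $(P,w)$ solves (3.2) with $g=g_*$. By Lemma 3.2, $P(ye_1)=cy^s$ for small $y>0$.

Now divide (2.13) by $t_n$ and pass to a further subsequence. We obtain a polynomial $T$ with
$$|cy^s-T(y)|\le Cy^\alpha\quad\text{for small }y>0 .$$
This is impossible, since $c>0$, $s<\alpha$ and $s\notin\mathbb Z$. ∎

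The set $\mathcal U$ is open in $C^j(\overline\Omega)$ and has $f_v$ in its closure. So it contains polynomial forces arbitrarily close to $f_v$.

*Proof of Theorem 1.2.* Choose $s\in(\beta,\alpha)$, put $a=\kappa/s$, and choose $b>a$ with $\beta b<\kappa$. Take $v$ from Lemma 3.1(1). Then (2.12) holds with $j=0$. For small $t_0$, Propositions 2.1 and 3.1 show that $\mathcal U$ has all the stated properties. ∎

*Proof of Theorem 1.3.* For large $j$ put $a_j=\kappa/(j+\frac12)$ and $v_j=a_jV$, with $V$ from Lemma 3.1(2). Then (2.12) holds with $b=a_j$ and $\alpha=j+\frac34$. Choose a polynomial $f_j$ in the corresponding set $\mathcal U$ with $\|f_j-f_{v_j}\|_{C^j}\le1/j$. No weak solution with force $f_j$ has $\rho\in C^{j+1}(\Omega)$. Since $V$ is fixed, $\|f_{v_j}\|_{C^k}\le C_k/j$. So $f_j\to0$ in every $C^k$. ∎

**Remark 3.1.** Lemma 3.1(1) and Proposition 3.1 can be combined for every non-integer $s>0$, with $b$ close to $a=\kappa/s$ and $\alpha$ close to $s$. For the resulting polynomial forces, the right side of (1.2), computed with the operator norm, is as close to $s$ as we wish, while $\rho\notin C^\alpha_{\rm loc}$. So the exponent in Lions' theorem cannot be improved, whether it is small or large.

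## Appendix A. A Decay Estimate at the Boundary

We keep the setting of Subsection 2.1, from which only Lemma 2.1 is used. Fix $z\in\partial\Omega$ and put $\Omega_r=\Omega\cap B_r(z)$. Let $\langle\cdot\rangle_r$ denote the mean over $\Omega_r$, and put $[\varphi]_r=\langle|\varphi|^2\rangle_r^{1/2}$.

Choose $r_0\le1$, independent of $z$, with the following properties. On $\Omega_{r_0}$ we have $v=0$, the function $\ell$ is smooth, and $\operatorname{div}(\ell\nabla\ell)\ge\frac12$. For $r\le r_0$, the set $\Omega_r$ is star-shaped with respect to a ball of radius comparable to $r$. Then the Sobolev and Nečas inequalities and the $L^2$ Stokes estimate hold on $\Omega_r$ with scale-invariant constants [G, Chapters III–IV].

A **Stokes pair** on $\Omega_r$ is a solution $(U,\Pi)\in H^1\times L^2$ of
$$-\mu\Delta U+\nabla\Pi=0,\qquad\operatorname{div}U=0,\qquad U=0\ \text{ on }\partial\Omega\cap B_r(z).$$
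Local boundary regularity for the Stokes system [G, Section IV.5] and scaling give
$$\sup_{\Omega_{(1-\eta)r}}\big(|\nabla U|+|\Pi|+r|\nabla\Pi|\big)\le C_\eta\big([\nabla U]_r+[\Pi]_r\big). \tag{A.1}$$

**Theorem A.1.** *Let $0<\beta<1$. If $\delta$ is small, there is a number $c(z)$ with $|c(z)|\le C\delta$ such that $[F-c(z)]_r\le C\delta r^\beta$ for $0<r\le r_0$.*

*Proof.* Put $r_k=4^{-k}r_0$. We construct Stokes pairs $(U_k,\Pi_k)$ on $\Omega_{r_k}$ with
$$[\nabla(u-U_k)]_{r_k}+[P-\Pi_k]_{r_k}\le M\delta r_k^\beta. \tag{A.2}$$
If $M$ is large, Lemma 2.1 allows $(U_0,\Pi_0)=0$. Below, $\eta$ is a small parameter and $M^2\delta\le1$. The constants in $\lesssim$ do not depend on $k,M,\eta,\delta$.

Suppose the pairs have been found up to index $k$. Put
$$r=r_k/2,\qquad\epsilon=M\delta r_k^\beta,\qquad c=\Pi_k(z),\qquad G=\operatorname{div}u .$$
Apply (A.1) to the differences of consecutive pairs and sum. Since $0<\beta<1$, we obtain on $\Omega_r$
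$$r^{-1}|U_k|+|\nabla U_k|+|\Pi_k|\lesssim M\delta,\qquad r|\nabla\Pi_k|\lesssim\epsilon .$$
With Sobolev's inequality, it follows that
$$[P-c]_r+[G]_r\lesssim\epsilon,\qquad\langle|u-U_k|^6\rangle_r^{1/6}\lesssim r\epsilon,\qquad\langle|u|^6\rangle_r^{1/6}\lesssim M\delta r,\qquad\langle\rho^6\rangle_r\lesssim1. \tag{A.3}$$
For small $M\delta$ we have $c=p(\rho_c)$ with $\rho_c\in[\frac12,2]$.

*Step 1: consequences of the continuity equation.* Take $1/(2\eta)$ to be an integer, and divide $\Omega_r\setminus\Omega_{r/2}$ into shells of width $\eta r$. One of them, $\Sigma=\Omega_{r'}\setminus\Omega_{r'-\eta r}$, satisfies
$$\int_\Sigma G^2\lesssim\eta\epsilon^2r^d. \tag{A.4}$$
Let $\varphi$ be a cutoff equal to $1$ on $B_{r'-\eta r}(z)$, supported in $B_{r'-\eta r/2}(z)$, with $|\nabla\varphi|\lesssim(\eta r)^{-1}$.

If $\psi$ is Lipschitz and supported in $B_{r'}(z)$, then $\int\psi G=\int(\rho/\rho_c-1)\,u\cdot\nabla\psi$. Since $|\rho-\rho_c|\lesssim|P-c|$, (A.3) gives
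$$|\langle\psi G\rangle_{r'}|\lesssim M\delta\,\epsilon\,r\|\nabla\psi\|_\infty. \tag{A.5}$$
Taking $\psi=\varphi$ and using (A.4), we see that $m=\langle G\rangle_{r'}$ satisfies
$$|m|\lesssim(\sqrt\eta+\eta^{-1}M\delta)\,\epsilon,\qquad\text{as well as}\quad|m|\lesssim\epsilon. \tag{A.6}$$

Next put $E=\rho\int_{\rho_c}^\rho(p(t)-c)t^{-2}dt$. By (1.1),
$$0\le E\lesssim\min(|P-c|,|P-c|^2).$$
Truncation in (2.2) gives $\int\varphi(P-c)G=\int E\,u\cdot\nabla\varphi$. Split $u=U_k+(u-U_k)$. Use $E\lesssim|P-c|^2$ for the first part. For the second part use $E\lesssim|P-c|^{5/3}$ and Hölder's inequality with exponents $\frac65$ and $6$. This gives
$$|\langle\varphi(P-c)G\rangle_{r'}|\lesssim\eta^{-1}\big(M\delta\epsilon^2+\epsilon^{8/3}\big)\lesssim\eta^{-1}(M\delta)^{2/3}\epsilon^2. \tag{A.7}$$

*Step 2: the next Stokes pair.* Let $Y$ be the multiple of $\ell\nabla\ell$ with $\langle\operatorname{div}Y\rangle_{r'}=m$. Then $|\nabla Y|\lesssim|m|$, and $u-Y$ has zero flux through $\partial\Omega_{r'}$. Let $(U,\Pi)$ be the Stokes pair on $\Omega_{r'}$ with boundary value $u-Y$ and $\langle\Pi\rangle_{r'}=\langle P\rangle_{r'}$. The field $W=u-Y-U\in H_0^1(\Omega_{r'})$ satisfies
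$$LW+\nabla(P-\Pi)=S,\qquad\operatorname{div}W=G-\operatorname{div}Y, \tag{A.8}$$
where $S=\rho g-\operatorname{div}(\rho u\otimes u)-LY$. By (A.3),
$$|\Omega_{r'}|^{-1/2}\|S\|_{H^{-1}(\Omega_{r'})}\lesssim\delta r+(M\delta r)^2+|m|\lesssim\frac\epsilon M+|m| .$$

The Stokes estimate for (A.8) first gives $[\nabla W]_{r'}+[P-\Pi]_{r'}\lesssim\epsilon$. Applying (A.1) to $(U-U_k,\Pi-\Pi_k)$, we get $|\Pi-c|+r|\nabla\Pi|\le C_\eta\epsilon$ on $\Omega\cap\operatorname{supp}\varphi$. Now write
$$P-\Pi=\varphi(P-c)-\varphi(\Pi-c)+(1-\varphi)(P-\Pi),$$
and use (A.7), (A.5) and (A.4) for the three terms respectively. The result is
$$|\langle(P-\Pi)G\rangle_{r'}|\lesssim\vartheta\epsilon^2,\qquad\vartheta=\sqrt\eta+\frac1M+C_\eta(M\delta)^{2/3}.$$

Testing (A.8) with $W$ and using (A.6) gives $[\nabla W]_{r'}^2\lesssim\vartheta\epsilon^2$. If $\vartheta\le1$, Nečas' inequality then gives
$$[\nabla(u-U)]_{r'}+[P-\Pi]_{r'}\lesssim\sqrt\vartheta\,\epsilon .$$
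We have $r_{k+1}\le r'\le2r_{k+1}$. Choose $\eta$ small, then $M$ large, and then $\delta$ small. The restriction of $(U,\Pi)$ to $\Omega_{r_{k+1}}$ then satisfies (A.2) with index $k+1$. This completes the induction.

By (A.1), $|\Pi_{k+1}(z)-\Pi_k(z)|\le C\delta r_k^\beta$. Let $c(z)=\lim_k\Pi_k(z)$. Since $F=P-\nu G$, the theorem follows from (A.2) and the first estimate in (A.3). ∎
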